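# Triad Closure without Degeneracy in Exponential-Family Random Graph Models for Valued Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Exponential-family random graph models (ERGMs) for valued networks are often used to test for friend-of-a-friend effects. Two difficulties have accompanied this use. Sensitive triadic statistics tend to make the model degenerate, and the usual tests for dependence parameters lack a large-sample justification.

We give a stability condition on the operator norms of higher-order change statistics. It allows any reference measure, provided the dependence terms see each dyad through finitely many levels. For dependence parameters in a fixed neighborhood of zero, it implies rapid mixing and Gaussian fluctuations. If the information is nonsingular at independence, it also implies that Wald and likelihood-ratio tests from one network on $n$ actors are valid, with estimation error of order $1/n$. We verify these conditions for a spectrally capped version of the centered triad sum, with a coefficient $\sqrt n$ times larger than in the classical dense scaling. In the resulting model, dyads remain dependent on the rest of the network as $n$ grows, and the Kullback–Leibler divergence from block and latent space models is of order $n^2$.

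**Keywords**: transitivity; weighted network; degeneracy; maximum likelihood estimation; Gibbs sampler; random matrix

## 1 Introduction

Counts of conversations, volumes of trade and graded friendships are all valued relations. Krivitsky (2012) extended ERGMs to such data and left three related matters open. First, Wald tests rest on asymptotics that are doubtful under complex dependence. Second, the stability criteria of Schweinberger (2011) did not apply directly to infinite sample spaces. Third, in his fraternity example, a statistic that sums over two-paths appeared more sensitive to transitivity than his conservative statistic, but fitting it produced bimodality. This led him to suggest a trade-off between stability and power.

Later theory has been consistent with such a trade-off. In a dense binary ERGM whose triangle coefficient is of order $1/n$, the network behaves like a mixture of block models (Chatterjee and Diaconis, 2013; Eldan and Gross, 2018). Bhamidi et al. (2018) and Bhattacharya et al. (2026) develop the corresponding limit theory for valued networks. Central limit theorems for subgraph counts are known at this scaling (Fang et al., 2024; Winstein, 2025). However, Liu, Liu and Lu (2026) show that, in the subcritical and Dobrushin regions, the Fisher information has rank one to leading order. At that order, triangles say nothing that edges do not.

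Positive results on estimation cover the two-star model (Mukherjee and Xu, 2023) and models whose dependence is confined to known neighborhoods (Schweinberger and Stewart, 2020; Stewart, 2024). Degeneracy can also be countered by tapering (Fellows and Handcock, 2017) or by restricting the sample space to graphs with bounded core number (Karwa et al., 2022).

We show that, in large dense networks, the trade-off can be avoided. Center the dyad values, sum their products over all triads, and give this sum the coefficient $\theta/\sqrt n$. As it stands, this model is degenerate for every $\theta\neq0$. Now cap the contribution of outlying eigenvalues of the centered matrix, or remove the networks that have such eigenvalues. For small fixed $\theta$, the model is then non-degenerate, and classical likelihood inference is valid at the rate available for independent dyads. To our knowledge, this is the first such guarantee for an exchangeable ERGM with triadic dependence that does not vanish as the network grows.

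Several ingredients have precedents. The statistic is a valued version of the signed triangle count of Bubeck et al. (2016). Spectral Hamiltonians on discrete matrices were studied non-rigorously by Cugliandolo et al. (1995) and Roberts and Coolen (2014), and Buc-d'Alché and Hiesmayr (2026) give a formal treatment of a related large deviation problem. Rapid mixing under operator-norm conditions is known for binary variables (Eldan et al., 2022; Anari et al., 2024; Wang, 2026). Fang, Xie and Zhao (2025) use such conditions to study normal approximation for linear statistics of Ising models. Our proof follows the commutation method of Bakry and Émery (1985) and the second-order Poincaré idea of Chatterjee (2009). The main new step is a Schatten-norm estimate for the second differences of the solution of the Gibbs sampler's Poisson equation (Lemma A.3).

Section 2 defines the model and the stability condition. Section 3 states the general theorems, and Section 4 treats triad closure. Section 5 gives an example, and Section 6 discusses limitations. Proofs are in the appendices.

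## 2 ERGMs for valued data

### 2.1 Notation and model definition

Let there be $n$ actors, divided into a fixed number of known classes, each containing at least a fixed fraction of the actors. One class is allowed. Let $\mathbb Y$ be the set of $N=\binom n2$ undirected dyads. A *block* is the set of dyads joining a given pair of classes. A function of the network is *invariant* if it is unchanged by permutations of actors within classes.

Dyad values $y_e$ lie in a measurable space with a $\sigma$-finite reference measure $h$, such as $h(y)=1/y!$ on the counts. The *level* of dyad $e$ is $x_e=w(y_e)$. Here $w$ takes values in a finite set $S\subset[0,1]$ of size $q\ge2$, and each level set has positive measure. The model has density, relative to the product of copies of $h$, proportional to

$$
\exp(\eta\cdot g(y)),\qquad \eta=(\xi,\theta),\qquad g(y)=\Big(\sum_{e\in\mathbb Y}\rho_e(y_e),\ G(x)\Big).\tag{1}
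$$

The vector-valued function $\rho_e$ depends on $e$ only through its block and may be unbounded. It carries the dyad-independent terms, such as intensity, zero modification, dispersion and homophily. The vector $G$ carries the dependence terms. Both have fixed dimension.

Let $\Omega$ be the interior of the set of $\xi$ for which every $\int e^{\xi\cdot\rho_e}dh$ is finite. Fix a nonempty compact set $\Omega_0\subset\Omega$. The Fisher information is $\mathcal I(\eta)=\operatorname{Cov}_\eta(g)$.

### 2.2 Higher-order change statistics

Let $I=\mathbb Y\times S$. For $\alpha=(e,s)\in I$, let $x^\alpha$ be $x$ with $x_e$ replaced by $s$. The change statistic of a function $f$ is

$$\nabla_\alpha f(x)=f(x^\alpha)-f(x).$$

Write $\nabla f$, $\nabla^2f$ and $\nabla^3f$ for the arrays with entries $\nabla_\alpha f$, $\nabla_\alpha\nabla_\beta f$ and $\nabla_\alpha\nabla_\beta\nabla_\gamma f$. *Entries with two indices on the same dyad are set to zero.* These arrays are symmetric.

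For a three-index array $K$, let $K[z]$ be the matrix with entries $\sum_\gamma K_{\alpha\beta\gamma}z_\gamma$. Vectors have Euclidean norm $|\cdot|$ and $\ell^m$ norm $|\cdot|_m$. Matrices have operator norm $\|\cdot\|$ and Schatten norms $\|\cdot\|_m$, so $\|\cdot\|_2$ is the Frobenius norm.

**Definition 2.1.** An invariant real statistic $G$ is *$\ell^2$-stable with constant $C_0$* if, for all $n$, all $x$ and all unit vectors $z$,

$$
|\nabla G|\le C_0n,\qquad \|\nabla^2G\|\le C_0,\qquad \|\nabla^3G[z]\|\le C_0n^{-1/2},\qquad \|\nabla^3G[z]\|_2\le C_0 .
$$

Dobrushin's condition bounds sums of absolute influences. Definition 2.1 allows influences of opposite signs to cancel, so the absolute row sums of $\nabla^2G$ may diverge.

## 3 Inference and implementation

In the statements below, $r$, $c$ and $C$ are positive constants that do not depend on $n$ or on the parameter within its stated range.

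### 3.1 Model degeneracy

Consider the Gibbs sampler that redraws each dyad from its conditional distribution at unit rate.

**Theorem 3.1.** *Suppose every component of $G$ is $\ell^2$-stable. There is $r>0$ such that the following hold for $\xi\in\Omega_0$ and $|\theta|\le r$.*

*(a) From any starting network, the sampler is within total variation distance $\tau\in(0,1)$ of the model after time $C\log(n/\tau)$. This takes $O(n^2\log(n/\tau))$ updates on average.*

*(b) For every unit vector $\lambda$, the statistic $T=\lambda\cdot g$ satisfies*

$$
\operatorname{Var}T\le Cn^2,\qquad |\mathbb E(T-\mathbb ET)^3|\le Cn^{11/4},
$$

*and $\Pr(|T-\mathbb ET|\ge tn)\le2e^{-ct^2}$ for $0\le t\le n$.*

*(c) Along any sequence of parameters for which $\mathcal I/n^2\to V$, we have $(g-\mathbb Eg)/n\Rightarrow\mathcal N(0,V)$.*

These conclusions rule out slow simulation and bimodality in the limiting distribution of the sufficient statistics, two standard symptoms of degeneracy (Handcock, 2003).

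### 3.2 Likelihood inference

The only further assumption concerns the dyad-independent model $\theta=0$.

**Theorem 3.2.** *Suppose also that, on each compact subset of $\Omega$, the smallest eigenvalue of $\mathcal I(\xi,0)/n^2$ is bounded away from zero for large $n$. There is $r>0$ such that the following hold along every sequence of true parameters $\eta_n\in\Omega_0\times\{|\theta|\le r\}$.*

*(a) For large $n$, all eigenvalues of $\mathcal I(\eta_n)$ lie between $cn^2$ and $Cn^2$.*

*(b) With probability tending to one, the maximum likelihood estimator $\hat\eta$ exists and is unique, and*

$$\mathcal I(\hat\eta)^{1/2}(\hat\eta-\eta_n)\Rightarrow\mathcal N(0,\mathrm{Id}).$$

*(c) For an affine hypothesis of codimension $k$ that contains $\eta_n$, twice the log-likelihood ratio converges in distribution to $\chi^2_k$.*

## 4 Statistics and interpretation

### 4.1 Spectral statistics

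Let $\tilde x_e$ be $x_e$ minus the observed average level in its block. Let $\tilde X$ be the symmetric matrix of these values, with zero diagonal, and put $M=\tilde X/\sqrt n$.

**Proposition 4.1.** *For every smooth, compactly supported $f:\mathbb R\to\mathbb R$, the statistic $G_f=n\operatorname{tr}f(M)$ is $\ell^2$-stable.*

### 4.2 Triad-closure bias

The centered triad sum is

$$
\triangle(x)=\frac1{\sqrt n}\sum_{i<j<k}\tilde x_{ij}\tilde x_{jk}\tilde x_{ki}=\frac n6\operatorname{tr}M^3 .
$$

When $\|M\|$ is bounded, raising $x_{ij}$ by $t$ changes $\triangle$ by

$$t\,n^{-1/2}\sum_k\tilde x_{ik}\tilde x_{kj}+O(n^{-1/2}).$$

Thus a positive coefficient pulls a dyad up in proportion to the standardized strength of the two-paths that join its actors.

Set $R=12\sqrt q$. Fix an odd, smooth, compactly supported $f$ with $f(t)=t^3/6$ on $[-R,R]$. We call $G_f$ the *capped triad sum*. It equals $\triangle$ whenever $\|M\|\le R$.

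Without the cap, the model is degenerate for every fixed $\theta\ne0$. To see this, form two groups, each containing half of every class. Give dyads within groups the highest level and dyads between groups the lowest, or the reverse. One of these arrangements has $\theta\triangle\ge c|\theta|n^{5/2}$, and its probability at $\theta=0$ is at least $e^{-Cn^2}$. Since $|\triangle|\le R^3n^2/6$ when $\|M\|\le R$, the uncapped model gives that event probability at most $\exp(-c|\theta|n^{5/2})$ for large $n$.

To compare the capped model with models that have no triad closure, we use the following class. A *latent structure model* is a sequence of mixtures of dyad-independent distributions with this property: uniformly over mixture components, the matrix of expected levels is within Frobenius distance $o(n)$ of a symmetric matrix of rank $o(n)$. This includes block models with $o(n)$ blocks. It also includes latent position and actor-effect models with a fixed continuous kernel on a compact metric space.

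**Theorem 4.2.** *Let $G$ be the capped triad sum. Assume that no $\lambda\ne0$ makes every $\lambda\cdot\rho_e$ constant $h$-almost everywhere. There is $r>0$ such that the following hold for $\xi\in\Omega_0$ and $|\theta|\le r$.*

*(a) All conclusions of Theorems 3.1 and 3.2 hold.*

*(b) We have $\Pr(G=\triangle)\ge\Pr(\|M\|\le R)\ge1-e^{-n}$. The conclusions of Theorem 3.2 also hold for the ERGM with the uncapped statistic $\triangle$ and sample space $\{\|M\|\le R\}$.*

*(c) For fixed $\theta\neq0$ and large $n$, we have $\mathbb E\triangle/\theta\ge cn^2$.*

*(d) For fixed $\theta\ne0$, every latent structure model $\Pr'$ satisfies*

$$\mathrm{KL}(\Pr\nolimits_\eta\,\|\,\Pr{}')\ge c\theta^2n^2$$

*for large $n$. Moreover, the mutual information between a dyad and the rest of the network, averaged over dyads, is at least $c\theta^2$.*

By (b), stability is obtained without changing the sensitive statistic on typical networks. By (c), the triad sum is displaced by order $|\theta|n$ null standard deviations. By (d), this effect cannot be reproduced by unobserved homophily or actor heterogeneity of the usual kinds.

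## 5 Example: Counts of interactions

Take the Poisson reference measure and the baseline terms of Krivitsky's fraternity analysis,

$$\rho_e(y)=(1_{y>0},\ y,\ \sqrt y).$$

For any fixed positive integer $y_{\max}$, let $w(y)=\sqrt{\min(y,y_{\max})/y_{\max}}$, and add the capped triad sum. Then $\Omega=\mathbb R^3$, and Theorem 4.2 applies. All four parameters are estimated with error of order $1/n$, and the Wald interval for transitivity has asymptotically correct coverage for $|\theta|\le r$. The counts themselves remain unbounded.

Homophily terms may be added, as may a Conway–Maxwell–Poisson term with coefficient below one. Taking binary dyads and $\rho_e(y)=w(y)=y$ gives the same conclusions for an edge–triangle model.

## 6 Discussion

The results show that the centered triad sum is degenerate because of networks with outlying eigenvalues. Once those are capped or removed, it supports persistent triadic dependence together with classical inference.

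There are limits to what we have proved. The radius $r$ is independent of $n$, but it is small, and we have not located the true boundary of the stable region. The networks are dense and undirected, and covariates are categorical. Dependence acts through finitely many levels, so the untruncated square-root transformation is not covered. Theorem 3.2 also excludes statistics whose information is of smaller order than $n^2$, such as Krivitsky's within-actor covariance.

## References

Anari, N., Jain, V., Koehler, F., Pham, H. T. and Vuong, T.-D. (2024). Universality of spectral independence with applications to fast mixing in spin glasses. *SODA*. arXiv:2307.10466.

Anderson, G., Guionnet, A. and Zeitouni, O. (2010). *An Introduction to Random Matrices*. Cambridge University Press.

Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Séminaire de Probabilités XIX*.

Bhamidi, S., Chakraborty, S., Cranmer, S. and Desmarais, B. (2018). Weighted exponential random graph models: Scope and large network limits. arXiv:1708.05587.

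Bhattacharya, B. B., Dionigi, P., Ganguly, A. and Zucal, G. (2026). Colorful exponential random graph models. arXiv:2608.31130.

Bubeck, S., Ding, J., Eldan, R. and Rácz, M. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures & Algorithms* 49.

Buc-d'Alché, T. and Hiesmayr, E. (2026). Formal large deviation principle for sub-Gaussian Wigner matrices. arXiv:2612.48245.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probability Theory and Related Fields* 143.

Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Annals of Statistics* 41.

Cugliandolo, L., Kurchan, J., Parisi, G. and Ritort, F. (1995). Matrix models as solvable glass models. *Physical Review Letters* 74.

Eldan, R. and Gross, R. (2018). Exponential random graphs behave like mixtures of stochastic block models. arXiv:1707.01227.

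Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral gap: Fast mixing in high-temperature Ising models. arXiv:2007.08200.

Fang, X., Liu, S.-H., Shao, Q.-M. and Zhao, Y.-K. (2024). Normal approximation for exponential random graphs. arXiv:2404.01666.

Fang, X., Xie, Y. and Zhao, Y.-K. (2025). Central limit theorem for high temperature spin models via martingale embedding. arXiv:2511.06196.

Fellows, I. and Handcock, M. S. (2017). Removing phase transitions from Gibbs measures. *AISTATS*.

Handcock, M. S. (2003). Assessing degeneracy in statistical models of social networks. CSSS Working Paper 39, University of Washington.

Horn, R. and Johnson, C. (1991). *Topics in Matrix Analysis*. Cambridge University Press.

Karwa, V., Petrović, S. and Bajić, D. (2022). DERGMs: Degeneracy-restricted exponential family random graph models. *Network Science* 10.

Krivitsky, P. N. (2012). Exponential-family random graph models for valued networks. *Electronic Journal of Statistics* 6. arXiv:1101.1359.

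Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Fluctuations of subgraph counts in exponential random graphs. arXiv:2610.28078.

Mukherjee, S. and Xu, Y. (2023). Statistics of the two star ERGM. *Bernoulli* 29.

Roberts, E. S. and Coolen, A. C. C. (2014). Random graph ensembles with many short loops. arXiv:1404.2769.

Schweinberger, M. (2011). Instability, sensitivity, and degeneracy of discrete exponential families. *Journal of the American Statistical Association* 106.

Schweinberger, M. and Stewart, J. (2020). Concentration and consistency results for canonical and curved exponential-family models of random graphs. arXiv:1702.01812.

Stewart, J. R. (2024). Rates of convergence and normal approximations for estimators of local dependence random graph models. arXiv:2404.11464.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.

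Winstein, V. (2025). Quantitative central limit theorems for exponential random graphs. arXiv:2507.10531.

## Appendix A. Change statistics along the Gibbs sampler

Let $\nu(x)\propto e^{H(x)}\prod_e\mu_e(x_e)$ on $S^{\mathbb Y}$, with positive weights $\mu_e$. Assume that $\|\nabla^2H\|\le\varepsilon$ everywhere, where $\varepsilon$ is sufficiently small in terms of $q$ alone.

In this appendix, $C$ and $c$ depend only on $q$. The symbols $\lesssim$ and $O(\cdot)$ also allow dependence on stability constants and class proportions.

### A.1 Conditional probabilities

The index $\gamma$ always stands for $(e,s)$. Let $p_\gamma(x)$ be the conditional probability that dyad $e$ has level $s$, given the other dyads. The sampler has generator $Lf=\sum_\gamma p_\gamma\nabla_\gamma f$, semigroup $P_t=e^{tL}$, and Dirichlet form

$$
\mathcal E(f,f')=-\mathbb E[fLf']=\tfrac12\mathbb E\sum_\gamma p_\gamma\nabla_\gamma f\,\nabla_\gamma f'.
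$$

Put $J=\nabla^2H$ and $K=\nabla^3H$. A subscript $e$ collects the $q$ entries on dyad $e$, so that $J_{\alpha e}$, $K_{\alpha\beta e}$ and $z_e$ are vectors in $\mathbb R^S$. Define

$$
\phi_\gamma(v)=\frac{p_\gamma \exp(v_s)}{\sum_{s'}p_{(e,s')}\exp(v_{s'})}.
$$

For $\alpha,\beta$ on distinct dyads,

$$
p_\gamma(x^\alpha)=\phi_\gamma(J_{\alpha e}),\qquad p_\gamma(x^{\alpha\beta})=\phi_\gamma(J_{\alpha e}+J_{\beta e}+K_{\alpha\beta e}).\tag{A.1}
$$

Our zero convention makes this true even if $\alpha$ or $\beta$ lies on $e$.

On the complex polydisc $\max_s|v_s|\le1$, the function $\phi_\gamma$ is holomorphic and bounded by $Cp_\gamma$. Its derivatives of order at most three are therefore bounded by $Cp_\gamma$ on the polydisc of radius $1/2$. Also, with multi-indices $j,l$,

$$
\phi_\gamma(a+b)=\sum_{j,l}c^\gamma_{jl}a^jb^l,\qquad |c^\gamma_{jl}|\le Cp_\gamma2^{|j|+|l|}.\tag{A.2}
$$

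We use the following inequality for entrywise products (Horn and Johnson, 1991, Section 5.5):

$$
\|A\circ B\|_m\le\|A\|\,\|B\|_m,\qquad1\le m\le\infty.\tag{A.3}
$$

Let $J^{(j)}$ be the $I\times\mathbb Y$ matrix of monomials $(J_{\alpha e})^j$. By (A.3), $\|J^{(j)}\|\le\varepsilon^{|j|}$ for $j\ne0$. Since $\sum_{j\ne0}(2\varepsilon)^{|j|}\le C\varepsilon$, the matrix $Q_{\alpha\gamma}=p_\gamma(x^\alpha)-p_\gamma(x)$ satisfies

$$
\|Q\|\le C\varepsilon,\qquad|Q_{\alpha\gamma}|\le Cp_\gamma|J_{\alpha e}|.\tag{A.4}
$$

### A.2 First differences

**Lemma A.1.** *For every $f$,*

$$
|\nabla P_tf|^2\le e^{-t/2}P_t|\nabla f|^2,\qquad\operatorname{Var}f\le2\mathbb E|\nabla f|^2,\qquad\mathbb E(f-\mathbb Ef)^4\le C\,\mathbb E|\nabla f|^4.
$$

*Proof.* Put $u=\nabla f$ and $A=\nabla^2f$. Updates of the dyad of $\alpha$ contribute $-u_\alpha$ to $\nabla_\alpha Lf$. The product rule for the other updates gives

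$$
\nabla_\alpha Lf=-u_\alpha+\sum_\gamma(p_\gamma+Q_{\alpha\gamma})A_{\alpha\gamma}+(Qu)_\alpha.\tag{A.5}
$$

Separating the same updates gives

$$L(u_\alpha^2)\ge-u_\alpha^2+\sum_\gamma p_\gamma(2u_\alpha A_{\alpha\gamma}+A_{\alpha\gamma}^2).$$

By (A.4),

$$2|u_\alpha Q_{\alpha\gamma}A_{\alpha\gamma}|\le p_\gamma A_{\alpha\gamma}^2+Cp_\gamma|J_{\alpha e}|^2u_\alpha^2,$$

and $\sum_e|J_{\alpha e}|^2\le\varepsilon^2$. Summing over $\alpha$,

$$
L|u|^2-2u\cdot\nabla Lf\ge(1-C\varepsilon)|u|^2\ge\tfrac12|u|^2.
$$

Differentiating $P_{t-t'}|\nabla P_{t'}f|^2$ in $t'$ proves the first claim. The second follows from

$$\operatorname{Var}f=2\int_0^\infty\mathcal E(P_tf,P_tf)\,dt\le\int_0^\infty\mathbb E|\nabla P_tf|^2dt.$$

For the third, take $\mathbb Ef=0$ and apply the second claim to $f^2$. Then use $|\nabla(f^2)|^2\le8f^2|\nabla f|^2+2|\nabla f|^4$ and Cauchy–Schwarz. ∎

For the rest of this appendix, $H$ is $\ell^2$-stable with constant $\varepsilon$, and $\mu_e$ depends only on the block of $e$.

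**Lemma A.2.** *If $f$ is invariant and $\sup|\nabla f|\lesssim n$, then*

$$\mathbb E|\nabla f|_4^4\le C\,\mathbb E\|\nabla^2f\|_4^4+O(n^2).$$

*Proof.* With $u$ and $A$ as above, let $v_{ess'}=u_{(e,s)}-u_{(e,s')}$. This function does not depend on $x_e$, and its gradient is the difference of two rows of $A$. Its mean is constant over each block. Each block has order $n^2$ dyads and $|u|^2\lesssim n^2$, so the mean is $O(1)$.

Since $u_{(e,s)}=v_{es\,x_e}$, we have $|u|_4^4\le\sum v_{ess'}^4$. Apply the last claim of Lemma A.1 to each $v_{ess'}$, and use

$$\sum_\alpha|A_{\alpha\cdot}|^4=\sum_\alpha\big((A^2)_{\alpha\alpha}\big)^2\le\|A\|_4^4.\qquad∎$$

### A.3 Second differences

Let $T$ be $\ell^2$-stable. Then $\|\nabla^2T\|_2\lesssim n$ and $\|\nabla^2T\|_4^4\lesssim n^2$, so Lemma A.2 gives $\mathbb E|\nabla T|_4^4\lesssim n^2$. The invariant function

$$\psi=\int_0^\infty(P_tT-\mathbb ET)\,dt$$

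solves $-L\psi=T-\mathbb ET$. By Lemma A.1, $\sup|\nabla\psi|\lesssim n$.

**Lemma A.3.** *We have $\mathbb E\|\nabla^2\psi\|_4^4+\mathbb E|\nabla\psi|_4^4\lesssim n^3$.*

*Proof.* Put $u=\nabla\psi$, $A=\nabla^2\psi$ and $\delta=\varepsilon n^{-1/2}$. Throughout the proof, $m\in\{2,4\}$.

*Step 1: a convexity inequality.* Define $B^\gamma$ by letting $A+B^\gamma$ be $A(x^\gamma)$ with its rows and columns on dyad $e$ set to zero. Put

$$
\mathcal D_2=\sum_\gamma p_\gamma\|B^\gamma\|_2^2,\qquad\mathcal D_4=\sum_\gamma p_\gamma\big(\|AB^\gamma\|_2^2+\|B^\gamma\|_4^4\big).
$$

The columns of $B^\gamma$ on $e$ are those of $-A$. Keeping only these columns shows that $\mathcal D_m\ge\|A\|_m^m$.

For symmetric $A$ and $B$, the second derivative of $t\mapsto\operatorname{tr}(A+tB)^4$ is at least $4\|(A+tB)B\|_2^2$. Moreover,

$$\int_0^1(1-t)\|AB+tB^2\|_2^2\,dt\ge c\big(\|AB\|_2^2+\|B\|_4^4\big).$$

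Use Taylor's formula for $m=4$ and expand the square for $m=2$. Since $\|A(x^\gamma)\|_m\ge\|A+B^\gamma\|_m$, we obtain

$$
L\|A\|_m^m\ge c\,\mathcal D_m+m\operatorname{tr}\Big(A^{m-1}\sum_\gamma p_\gamma B^\gamma\Big).\tag{A.6}
$$

*Step 2: the equation for $A$.* Write $p^\alpha_\gamma=p_\gamma(x^\alpha)$, and similarly for $p_\gamma^{\alpha\beta}$. For $\alpha,\beta$ on distinct dyads, the product rule gives

$$
\begin{aligned}
\nabla_\alpha\nabla_\beta L\psi=\sum_\gamma\Big[&p^{\alpha\beta}_\gamma B^\gamma_{\alpha\beta}+(p^{\alpha\beta}_\gamma-p^\alpha_\gamma)A_{\alpha\gamma}+(p^{\alpha\beta}_\gamma-p^\beta_\gamma)A_{\beta\gamma}\\
&+(p^{\alpha\beta}_\gamma-p^\alpha_\gamma-p^\beta_\gamma+p_\gamma)u_\gamma\Big].
\end{aligned}
$$

This includes the updates of the dyads of $\alpha$ and $\beta$. Each of those dyads contributes $-A_{\alpha\beta}$ to both sides.

Abbreviate $a=J_{\alpha e}$, $b=J_{\beta e}$ and $k=K_{\alpha\beta e}$, and set

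$$\kappa^{\alpha\beta}_\gamma=\phi_\gamma(a+b+k)-\phi_\gamma(a+b).$$

Let $D_e^j$ be the diagonal matrix formed from column $e$ of $J^{(j)}$. Then (A.1) and (A.2) give

$$
-\nabla^2T=\sum_\gamma p_\gamma B^\gamma+\mathcal R_1+\mathcal R_2+\mathcal R_3+\mathcal R_4,\tag{A.7}
$$

where, for $\alpha,\beta$ on distinct dyads,

$$
\begin{aligned}
(\mathcal R_1)_{\alpha\beta}&=\sum_\gamma\sum_{(j,l)\ne(0,0)}c^\gamma_{jl}\,(D_e^jB^\gamma D_e^l)_{\alpha\beta},\\
(\mathcal R_2)_{\alpha\beta}&=\sum_\gamma\sum_j\sum_{l\ne0}c^\gamma_{jl}\big(J^{(j)}_{\alpha e}A_{\alpha\gamma}J^{(l)}_{\beta e}+J^{(j)}_{\beta e}A_{\beta\gamma}J^{(l)}_{\alpha e}\big),\\
(\mathcal R_3)_{\alpha\beta}&=\sum_\gamma\sum_{j\ne0}\sum_{l\ne0}c^\gamma_{jl}\,J^{(j)}_{\alpha e}u_\gamma J^{(l)}_{\beta e},\\
(\mathcal R_4)_{\alpha\beta}&=\sum_\gamma\kappa^{\alpha\beta}_\gamma\big(B^\gamma_{\alpha\beta}+A_{\alpha\gamma}+A_{\beta\gamma}+u_\gamma\big).
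\end{aligned}
$$

Entries with $\alpha,\beta$ on the same dyad are zero. The formulas for $\mathcal R_1$ and $\mathcal R_4$ give this automatically. For $\mathcal R_2$ and $\mathcal R_3$, deleting these entries at most doubles a Schatten norm.

*Step 3: the first three remainders.* Fix $s$, $j$ and $l$. The corresponding term of $\mathcal R_2$ is, up to transposition, a product of three matrices: the entrywise product of $J^{(j)}$ with a submatrix of $A$, a diagonal matrix of coefficients, and $J^{(l)\mathsf T}$. The corresponding term of $\mathcal R_3$ is $J^{(j)}\operatorname{diag}(c^\gamma_{jl}u_\gamma)J^{(l)\mathsf T}$. Hence (A.2) and (A.3) give

$$
\|\mathcal R_2\|_m\le C\varepsilon\|A\|_m,\qquad\|\mathcal R_3\|_m\le C\varepsilon^2|u|_m.\tag{A.8}
$$

For $\mathcal R_1$, note that $\sum_e(D_e^j)^2\preceq\varepsilon^{2|j|}\mathrm{Id}$ when $j\ne0$. By symmetry it suffices to consider $j\neq0$. Hölder's inequality bounds $|\operatorname{tr}(A^{m-1}D_e^jB^\gamma D_e^l)|$ by

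$$
\begin{cases}
\|AD_e^j\|_2\,\|B^\gamma\|_2\,\varepsilon^{|l|}&\text{if }m=2,\\
\|A^2D_e^j\|_2\,\|B^\gamma A\|_2&\text{if }m=4,\ l=0,\\
\|B^\gamma\|_4\,\|D_e^lA^2\|_2\,\|AD_e^j\|_4&\text{if }m=4,\ l\ne0.
\end{cases}
$$

Sum these bounds with weights $p_\gamma$. Apply Hölder's inequality again, using $\|AD\|_4^4\le\operatorname{tr}(A^4D^4)$ in the last case. Each sum is at most $\varepsilon^{|j|+|l|}\mathcal D_m$. Therefore

$$
|\operatorname{tr}(A^{m-1}\mathcal R_1)|\le C\varepsilon\,\mathcal D_m.\tag{A.9}
$$

*Step 4: the last remainder.* We claim that

$$
\mathcal R_4=K[u']+\mathcal R_5,\qquad|u'|\le C|u|,\qquad\|\mathcal R_5\|_2\le C\delta\big(\mathcal D_2^{1/2}+|u|\big).\tag{A.10}
$$

Stability of $H$ says that each slice $K_{\alpha\cdot\cdot}$ has operator norm at most $\delta$. It also gives

$$
\sum_e|k|^2\le\delta^2,\qquad\sum_\beta|k|^2\le q\delta^2,\qquad\sum_{\alpha,\beta}|k|^2\le q\varepsilon^2,\qquad\sum_\alpha|a|^2\le q\varepsilon^2,\qquad\sum_\beta|b|^2\le q\varepsilon^2.
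$$

We treat the terms of $\mathcal R_4$ in turn.

First, $|\kappa^{\alpha\beta}_\gamma|\le Cp_\gamma|k|$. By Cauchy–Schwarz, the term containing $B^\gamma$ has Frobenius norm at most $C\delta\mathcal D_2^{1/2}$.

Second, $\kappa^{\alpha\beta}_\gamma$ differs from $\phi_\gamma'(a)\cdot k$ by at most $Cp_\gamma|k|(|b|+|k|)$. Fix $\alpha$ and a vector $z$, and regard $\sum_\gamma\kappa^{\alpha\beta}_\gamma z_\gamma$ as a vector indexed by $\beta$. Its main part is $K_{\alpha\cdot\cdot}$ applied to a vector of norm at most $C|z|$. The error has squared norm at most

$$C\delta^2\sum_{\beta,e}|z_e|^2(|b|^2+|k|^2)\le C\delta^2|z|^2.$$

Taking $z=A_{\alpha\cdot}$ and summing over $\alpha$ bounds the term containing $A_{\alpha\gamma}$ by $C\delta\|A\|_2\le C\delta\mathcal D_2^{1/2}$ in Frobenius norm. The term containing $A_{\beta\gamma}$ is its transpose.

Third, $\kappa^{\alpha\beta}_\gamma$ differs from

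$$
\phi_\gamma'(0)\cdot k+\big(\phi_\gamma'(a)-\phi_\gamma'(0)\big)\cdot k+\big(\phi_\gamma'(b)-\phi_\gamma'(0)\big)\cdot k
$$

by at most $Cp_\gamma|k|(|a||b|+|k|)$. Summed against $u_\gamma$, the first part gives $K[u']$ with $|u'|\le C|u|$. For fixed $\alpha$, the second part is $K_{\alpha\cdot\cdot}$ applied to a vector of squared norm at most $C\sum_e|u_e|^2|a|^2$. Summing over $\alpha$, its Frobenius norm is at most $C\delta|u|$. The third part is the transpose of the second. The error has squared Frobenius norm at most

$$C\delta^2\sum_{\alpha,\beta,e}|u_e|^2(|a|^2|b|^2+|k|^2)\le C\delta^2|u|^2.$$

This proves (A.10). Stability of $H$ also gives

$$
\|K[u']\|_2\le C|u|,\qquad\|K[u']\|_4^4\le\|K[u']\|^2\|K[u']\|_2^2\le C\delta^2|u|^4.\tag{A.11}
$$

*Step 5: closing the estimates.* Insert (A.7)–(A.11) into (A.6). For $m=2$ and small $\varepsilon$, Young's inequality yields

$$L\|A\|_2^2\ge c\mathcal D_2-O(n^2).$$

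The left side is nonpositive at a maximum of $\|A\|_2^2$, and its expectation is zero. Hence

$$
\sup\|A\|_2^2\lesssim n^2,\qquad\mathbb E\mathcal D_2\lesssim n^2.
$$

For $m=4$, we obtain

$$
L\|A\|_4^4\ge c\|A\|_4^4-C\|A\|_4^3\Big(\|\nabla^2T\|_4+\varepsilon^2|u|_4+\delta^{1/2}|u|+\delta\mathcal D_2^{1/2}\Big).
$$

Take expectations and use Young's inequality:

$$
\mathbb E\|A\|_4^4\le C\,\mathbb E\Big[\|\nabla^2T\|_4^4+\varepsilon^8|u|_4^4+\delta^2|u|^4+\delta^2\|A\|_4^2\mathcal D_2\Big].
$$

Since $\|A\|_4\le\|A\|_2\lesssim n$ and $\delta^2\le1/n$, the right side is at most $C\varepsilon^8\mathbb E|u|_4^4+O(n^3)$. Lemma A.2 gives

$$\mathbb E|u|_4^4\le C\,\mathbb E\|A\|_4^4+O(n^2).$$

For $\varepsilon$ small in terms of $q$, these two inequalities prove the lemma. ∎

### A.4 The third moment

**Lemma A.4.** *Put $Y_f=\sum_\gamma p_\gamma\nabla_\gamma f\,\nabla_\gamma T$. Then $\operatorname{Var}Y_T\lesssim n^2$ and $|\mathbb E(T-\mathbb ET)^3|\lesssim n^{11/4}$.*

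*Proof.* Let $f$ be $T$ or $\psi$. Write $u=\nabla f$, $A=\nabla^2f$, $\bar u=\nabla T$ and $\bar A=\nabla^2T$. If $\alpha$ lies on dyad $e$, the terms on $e$ contribute at most $C|u_e||\bar u_e|$ to $\nabla_\alpha Y_f$. The remaining terms contribute

$$
\sum_\gamma\Big[Q_{\alpha\gamma}u_\gamma\bar u_\gamma+(p_\gamma+Q_{\alpha\gamma})\big(A_{\alpha\gamma}\bar u_\gamma+\bar A_{\alpha\gamma}u_\gamma+A_{\alpha\gamma}\bar A_{\alpha\gamma}\big)\Big].
$$

By (A.3), (A.4) and $0\le p_\gamma+Q_{\alpha\gamma}\le1$,

$$
|\nabla Y_f|\le C\Big(|u|_4|\bar u|_4+\|A\|\big(|\bar u|+\|\bar A\|_2\big)+\|\bar A\||u|\Big)\lesssim|u|_4|\bar u|_4+n\|A\|+n.
$$

Lemmas A.1 and A.3 now give $\operatorname{Var}Y_T\lesssim n^2$ and $\operatorname{Var}Y_\psi\lesssim n^{7/2}$.

With $T_0=T-\mathbb ET=-L\psi$, we have

$$
\mathbb ET_0^3=\mathcal E(T_0^2,\psi)=\mathbb E[T_0Y_\psi]+\tfrac12\mathbb E\sum_\gamma p_\gamma(\nabla_\gamma T)^2\nabla_\gamma\psi.
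$$

The first term is $O(n\cdot n^{7/4})$ by Cauchy–Schwarz. The second is at most $\mathbb E\big[|\nabla T|_4^2|\nabla\psi|\big]\lesssim n^2$ in absolute value. ∎

## Appendix B. Proofs for Section 3

Under (1), the levels have a distribution $\nu$ as in Appendix A, with $H=\theta\cdot G$. Given the levels, the dyad values are independent, and their conditional laws do not involve $\theta$.

Enlarge $\Omega_0$ to a compact neighborhood in $\Omega$. On this set, each conditional moment of $\rho_e$ is uniformly bounded. Choose $r$ so that $H$ is $\ell^2$-stable with constant $\varepsilon$ for $|\theta|\le2r$. Implicit constants may now depend on the enlarged set.

*Proof of Theorem 3.1.* (a) The levels evolve with generator $L$. For an indicator function $f$, Lemma A.1 gives $|\nabla P_tf|\le\sqrt{qN}e^{-t/4}$. Any two configurations differ in at most $N$ dyads. So the law of the levels is within $\sqrt qN^{3/2}e^{-t/4}$ of $\nu$ in total variation. Once every dyad has been updated, the values have the correct conditional law given the levels. This fails with probability at most $Ne^{-t}$.

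(b) Let $\bar T=\mathbb E[T\mid x]$ and $W=\operatorname{Var}(T\mid x)$. The function $\bar T$ is a linear combination of the components of $G$ plus a sum of bounded one-dyad terms, so it is $\ell^2$-stable. The conditional variance $W$ and the conditional third cumulant are sums of bounded one-dyad terms.

By Lemma A.1, $\operatorname{Var}T=\operatorname{Var}\bar T+\mathbb EW\lesssim n^2$. By the law of total cumulance and Lemma A.4,

$$
\mathbb E(T-\mathbb ET)^3=\mathbb E(\bar T-\mathbb E\bar T)^3+3\operatorname{Cov}(\bar T,W)+O(n^2)=O(n^{11/4}).
$$

Exponential tilting by $T$ shifts $\eta$. Thus the variance bound implies $\log\mathbb Ee^{s(T-\mathbb ET)}\lesssim s^2n^2$ for $|s|$ below a fixed constant. Chernoff's inequality gives the tail bound.

(c) Put $Z_n=(g-\mathbb Eg)/n$ and $V_n=\mathcal I(\eta)/n^2$. Taylor's formula and (b) give, for $|v|\le cn$,

$$
\log\mathbb Ee^{v\cdot Z_n}=\tfrac12v^{\mathsf T}V_nv+O(n^{-1/4}|v|^3).\tag{B.1}
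$$

Convergence of moment generating functions proves (c). ∎

*Proof of Theorem 3.2.* (a) Only the lower bound remains. Fix $\xi$ and $\lambda$, so that $\bar T$ and $W$ are fixed functions. Consider

$$
\Psi(\theta)=\mathcal E_\theta(\bar T,\bar T)+\mathbb E_\theta W.
$$

By the Efron–Stein inequality and the hypothesis, $\Psi(0)\ge\operatorname{Var}_{\xi,0}T\ge c_0n^2$ for some $c_0>0$. Let $Y=\sum_\gamma p_\gamma(\nabla_\gamma\bar T)^2$. Then

$$
\partial_{\theta_i}\Psi=\operatorname{Cov}\big(\tfrac12Y+W,\,G_i\big)+\tfrac12\mathbb E\sum_\gamma(\partial_{\theta_i}p_\gamma)(\nabla_\gamma\bar T)^2.
$$

The covariance is $O(n^2)$ by Lemmas A.1 and A.4. Since $|\partial_{\theta_i}p_\gamma|\le2|(\nabla G_i)_e|$, the second term is $O\big(\mathbb E[|\nabla G_i|\,|\nabla\bar T|_4^2]\big)=O(n^2)$. After decreasing $r$, we therefore have $\Psi(\theta)\ge c_0n^2/2$.

If $\mathbb EW\ge c_0n^2/4$, the lower bound follows at once. Otherwise $\mathcal E(\bar T,\bar T)\ge c_0n^2/4$. Equations (A.3)–(A.5) give $|\nabla L\bar T|\lesssim n$, so $\operatorname{Var}(L\bar T)\lesssim n^2$. By Cauchy–Schwarz,

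$$
\operatorname{Var}T\ge\operatorname{Var}\bar T\ge\frac{\mathcal E(\bar T,\bar T)^2}{\operatorname{Var}(L\bar T)}\ge cn^2.
$$

(b) and (c). By (B.1), the log-likelihood ratio of $\eta_n+v/n$ to $\eta_n$ is

$$
v\cdot Z_n-\tfrac12v^{\mathsf T}V_nv+O(n^{-1/4}|v|^3).\tag{B.2}
$$

Every subsequence has a further subsequence along which $V_n\to V$, with $V$ positive definite, and $Z_n\Rightarrow\mathcal N(0,V)$. The log-likelihood is strictly concave. On bounded sets, it is uniformly close to the quadratic in (B.2). Its global maximizer therefore exists with probability tending to one and satisfies

$$n(\hat\eta-\eta_n)=V_n^{-1}Z_n+o_P(1).$$

By polarization, the third-moment bound controls all first derivatives of $\mathcal I$. Hence $\|\mathcal I(\hat\eta)-\mathcal I(\eta_n)\|=O_P(n^{7/4})$, which proves (b).

The same argument applies with $v$ restricted to a subspace of codimension $k$. Twice the difference of the two maxima is, up to $o_P(1)$, the squared norm of a rank-$k$ orthogonal projection of $V_n^{-1/2}Z_n$. This proves (c). ∎

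## Appendix C. Proofs for Section 4

We use the standard fact that a symmetric $n\times n$ matrix with independent, centered, uniformly bounded entries has operator norm $O(\sqrt n)$ in every $L^m$, $m<\infty$ (Vershynin, 2018, Section 4.4).

*Proof of Proposition 4.1.* Invariance is clear. Fix $x$, and let $\Delta_\alpha$ be the change in $\tilde X$ caused by $\alpha$. Changes on distinct dyads add. Put $\Delta(z)=\sum_\alpha z_\alpha\Delta_\alpha$. Centering is an orthogonal projection, so

$$\|\Delta(z)\|_2\lesssim|z|.$$

If $\zeta$ is a vector of independent random signs, then $\mathbb E\|\Delta(\zeta)\|\lesssim\sqrt n$. Indeed, before centering this is the fact just quoted, and centering removes a matrix whose Frobenius norm has bounded second moment.

By Fourier inversion and Duhamel's formula, the $k$th derivative of $\operatorname{tr}f(M)$ in directions $B_1,\dots,B_k$ is an integral of expressions

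$$\operatorname{tr}\big(B_{\sigma(1)}U_1\cdots B_{\sigma(k)}U_k\big).$$

Here $\sigma$ is a permutation, and the $U_i$ are unitary functions of $M$. The integrating measure does not depend on the directions, and its total variation is $O\big(\int|t|^k|\hat f(t)|\,dt\big)$.

For $d\in\{1,2,3\}$, expand the $2^d$ values of $G_f$ that occur in $\nabla_{\alpha_1}\cdots\nabla_{\alpha_d}G_f$ to order eight. Each remainder is $O(n^{-7/2})$. The array of remainders thus has Euclidean norm $O(n^{d-7/2})=O(n^{-1/2})$, which is within all four required bounds.

The terms that survive the differencing are fixed multiples of $n^{1-k/2}$ times a $k$th derivative, with $k\le8$. In each such derivative, every $\Delta_{\alpha_i}$ appears at least once. For now, define these terms by the same formula when dyads coincide.

Keep one occurrence of each $\Delta_{\alpha_i}$. Replace each further occurrence by means of

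$$\Delta_\alpha=\mathbb E[\zeta_\alpha\Delta(\zeta)],$$

with a fresh independent $\zeta$ each time. Every replacement absorbs one factor $n^{-1/2}$ into the matrix $\Delta(\zeta)/\sqrt n$, whose expected norm is bounded. The array is therefore an integral, against a measure of bounded total variation, of arrays

$$
n^{1-d/2}\operatorname{tr}\big(\Delta_{\alpha_1}W_1\cdots\Delta_{\alpha_d}W_d\big),\qquad\|W_i\|\le1,
$$

up to permuting the indices and multiplying by signs that each depend on one index. Neither operation affects the bounds that follow.

Contract such an array with unit vectors.

- For $d=1$, the result is $O(\sqrt n\,\|W_1\|_2)=O(n)$.
- For $d=2$, it is $O(1)$.
- For $d=3$, it is $O(n^{-1/2})$.

For the remaining bound, take $d=3$ and contract only one index, with a unit vector $z$. The resulting matrix is $n^{-1/2}$ times the map $B\mapsto W_1BW_2\Delta(z)W_3$, composed with $\Delta(\cdot)$ and its adjoint. This map has Frobenius norm

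$$\|W_1\|_2\,\|W_2\Delta(z)W_3\|_2\lesssim\sqrt n.$$

The contracted matrix therefore has Frobenius norm $O(1)$.

It remains to delete the entries with coinciding dyads. Color the dyads independently and uniformly with $d$ colors, and restrict the $i$th index to color $i$. Restriction does not increase any of the norms. The array with those entries deleted is $d^d$ times the expectation of the restricted array. ∎

*Proof of Theorem 4.2.* We take $r$ small enough for Appendix B. We first prove the probability bound in (b), which the other parts use.

For a unit vector $v$, the statistic $\ell=v^{\mathsf T}Mv$ is linear in $x$. It has mean zero, because $\mathbb Ex_e$ is constant on blocks, and it satisfies $|\nabla\ell|^2\le2q/n$. Tilting by $\ell$ changes only the weights $\mu_e$, which are arbitrary in Lemma A.1. Hence $\operatorname{Var}\ell\le4q/n$ under every such tilt, and

$$\Pr(|\ell|>t)\le2e^{-nt^2/(8q)}.$$

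A $1/4$-net of the unit sphere with at most $9^n$ points gives

$$
\Pr(\|M\|>R)\le2\cdot9^ne^{-nR^2/(32q)}\le e^{-n}.\tag{C.1}
$$

(a) By Proposition 4.1, it suffices to check the information at $\theta=0$. Let $\hat X$ be the zero-diagonal matrix with entries $\hat x_e=x_e-\mathbb Ex_e$, and put

$$U=n^{-1/2}\sum_{i<j<k}\hat x_{ij}\hat x_{jk}\hat x_{ki}.$$

Then $\tilde X=\hat X-F$, where $F$ is the zero-diagonal matrix of block averages of $\hat X$. These averages are $O(1/n)$ in every $L^m$, so the trace norm $\|F\|_1$ has bounded moments. Since

$$|\operatorname{tr}\tilde X^3-\operatorname{tr}\hat X^3|\le3\|F\|_1\big(\|\hat X\|+\|F\|\big)^2,$$

we have $\triangle-U=O(\sqrt n)$ in $L^2$. By (C.1), the same holds for $G-U$.

Under independence, $U$ has mean zero and variance at least $cn^2$, and it is uncorrelated with every function of a single dyad. The assumption on $\rho_e$ and compactness show that the covariance matrix of $\sum_e\rho_e$ is at least $cn^2\,\mathrm{Id}$. The hypothesis of Theorem 3.2 follows.

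(b) The constrained model is the capped model conditioned on $\{\|M\|\le R\}$. By (C.1), the two distributions are within $e^{-n}$ in total variation. On this event, their log-likelihoods differ by $O(e^{-n})$, uniformly near the true parameter. The fourth moments of $g$ are polynomially bounded, so their information matrices differ by $o(1)$. The constrained log-likelihood is also concave and satisfies (B.2) up to $o(1)$. The proof of Theorem 3.2 therefore applies.

(c) We have $\partial_\theta\mathbb EG=\operatorname{Var}G\ge cn^2$, and $\mathbb EG=O(\sqrt n)$ at $\theta=0$. Hence $\mathbb EG/\theta\ge cn^2/2$ for large $n$. By (C.1), $\mathbb E(G-\triangle)\to0$.

(d) Consider one dyad-independent component of a latent structure model, and define $\hat X$ using its means. Then $M$ is the sum of $\hat X/\sqrt n$, a matrix of rank $o(n)$, and a matrix of Frobenius norm $o(\sqrt n)$. By eigenvalue interlacing and the Hoffman–Wielandt inequality,

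$$\operatorname{tr}f(M)=\operatorname{tr}f(\hat X/\sqrt n)+o(n).$$

The entries of $\hat X$ are independent, centered and bounded, with variance at most $1/4$. The usual count of closed walks (Anderson et al., 2010, Section 2.1) shows that the expected spectral distribution of $\hat X/\sqrt n$ has odd moments $o(1)$ and even moments at most $1+o(1)$. Every limit point is therefore symmetric and supported on $[-1,1]$. Since $f$ is odd, $G$ has mean $o(n^2)$, uniformly over components.

The variance bound of Lemma A.1 applies to each component tilted by $sG$, for $|s|\le r$. By continuity, this remains true when some levels have probability zero. Integrating this bound twice and averaging over components gives

$$
\log\mathbb E'e^{sG}\le Cs^2n^2+o(n^2),
$$

where $\mathbb E'$ denotes expectation under $\Pr'$. The variational inequality for relative entropy and the proof of (c) yield, for $s$ of the same sign as $\theta$,

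$$
\mathrm{KL}(\Pr\nolimits_\eta\,\|\,\Pr{}')\ge s\,\mathbb EG-\log\mathbb E'e^{sG}\ge(cs\theta-Cs^2)n^2-o(n^2).
$$

Taking $s$ to be a small fixed multiple of $\theta$ proves the first claim.

Finally, the product of the dyad marginals of $\Pr_\eta$ is a block model. By the chain rule, the divergence from this product is the sum of the mutual informations between each dyad and its predecessors in any fixed order. Each of these is at most the mutual information between that dyad and all the others. Dividing by $N$ proves the second claim. ∎
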